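# Complete Embedding of Quark-Lepton Complementarity Textures in $Z_N$ Product Flavor Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which seesaw textures can be generated by a $Z_N$ product flavor symmetry through the Froggatt-Nielsen mechanism. An earlier scan found models for about 60% of the 1981 textures of extended quark-lepton complementarity. We construct charges for all of them, and for any other texture. The only obstruction is the overall suppression $\epsilon^\alpha$ of the charged lepton Yukawa matrix. We give an exact finite test for the possible values of $\alpha$, which does not involve the right-handed Majorana matrix. A suppression $\epsilon^2$ suffices for the whole list of 1981 textures, and no Abelian symmetry can do better.

---

Many authors have searched for Abelian charges that generate realistic mass matrices by the Froggatt-Nielsen mechanism [1]. Plentinger, Seidl, and Winter obtained 1981 seesaw textures from extended quark-lepton complementarity, and gave $Z_4^7$ models for two of them [2]. Winter reported that about 60% of the list can be embedded in $Z_5\times Z_4\times Z_3\times Z_2$ [3]. The list was then enlarged to 43278 textures, and a scan of groups up to order 45 reproduced 2093 of a subset of 17772 [4]. Recent searches are also numerical (see, *e.g.*, Refs. [5,6]). On the analytical side, it is known how a $Z_N$ factor suppresses selected entries [7], and that any pattern of exact zeros can be enforced with enough scalar multiplets [8]. None of these results tells us whether a hierarchical texture missed by a scan has a model at all. In this paper, we answer that question for all $Z_N$ product groups at once.

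We use the framework of Refs. [3,4]. The flavor group is $G=Z_{N_1}\times Z_{N_2}\times\cdots$, and the Higgs doublet is neutral. Each factor has one flavon of unit charge, whose conjugate may also appear, and every insertion costs a factor $\epsilon\simeq0.2$. An operator of total charge $x=(x_1,x_2,\dots)$, with $0\le x_s<N_s$, is then suppressed by $\epsilon^{|x|}$, where
$$|x|=\sum_s\min(x_s,\,N_s-x_s).\tag{1}$$
If $\ell_i$, $e^c_j$, and $\nu^c_j$ carry the charges $q_i$, $p_j$, and $r_j$, the exponents in $M_\ell$, $M_D$, and $M_R$ are
$$a_{ij}=|q_i+p_j|,\qquad b_{ij}=|q_i+r_j|,\qquad c_{ij}=|r_i+r_j|.\tag{2}$$
A *texture* is a triple $(A,B,C)$ of $3\times3$ integer matrices, each with smallest entry zero, and with $C$ symmetric. A *model* for it is a choice of group and charges with
$$a_{ij}=A_{ij}+\alpha,\qquad b_{ij}=B_{ij}+\beta,\qquad c_{ij}=C_{ij}+\gamma.\tag{3}$$
A texture zero in Refs. [2,3] stands for any exponent of at least three, which we are free to choose. Throughout, $\{i,k,l\}=\{1,2,3\}$.

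As in Ref. [3], we absorb $\beta$ and $\gamma$ in the seesaw scale. However, we keep track of $\alpha$, because $\epsilon^\alpha$ is the size of the tau Yukawa coupling. In the Standard Model, $y_\tau\simeq\epsilon^3$, so a useful model needs $\alpha\lesssim3$. One can always raise $\alpha$ by adding a $Z_2$ under which only the $e^c_j$ are odd. The problem is therefore to find the smallest value $\alpha_{\min}$.

A lower bound follows because $|x-y|$ is a distance. (The triangle inequality for Froggatt-Nielsen exponents was used for another purpose in Ref. [9].) Define
$$D_{ik}=\max_j\max\big(|A_{ij}-A_{kj}|,\,|B_{ij}-B_{kj}|\big),\qquad S_{ik}=\min_j\,(A_{ij}+A_{kj}).$$
Every model obeys $D_{ik}\le|q_i-q_k|\le2\alpha+S_{ik}$, and hence
$$\alpha\ \ge\ \alpha_0\equiv\max_{i<k}\left\lceil\frac{D_{ik}-S_{ik}}{2}\right\rceil.\tag{4}$$
This bound holds for any Abelian group and any set of flavons and their conjugates, since the smallest number of insertions always defines a distance.

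Let us first treat the Dirac-type matrices. We ask when a $3\times n$ integer matrix can be written as $|q_i-y_j|$. For the groups $Z_2^m$, this is a hypercube embedding problem, which is solved by cycle inequalities and parity conditions [10,11]. Factors of odd order relax the parity conditions, and we have to find out by how much. Our first lemma adapts the standard decomposition of a four-point metric [12] to this purpose. No result of Refs. [10–12] is needed in the proofs.

A *frame* $(t;L_1,L_2,L_3)$ is a product of $Z_3$ factors with the following doublet charges:

- $t$ *triangles*, with $(q_1,q_2,q_3)=(0,1,2)$;
- $L_i$ *legs* of type $i$, with $q_i=1$ and $q_k=q_l=0$;
- any number of *blanks*, with $q_1=q_2=q_3=0$.

In a frame, $|q_i-q_k|=t+L_i+L_k$. We call an integer column $x=(x_1,x_2,x_3)$ *admissible* if there are integers $n_i\ge0$ with $n_1+n_2+n_3=t$ such that the numbers $w_i=x_i+n_i-t-L_i$ satisfy, for all $i\neq k$,
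$$w_k-w_i\le2L_i,\tag{5a}$$
$$w_i+w_k\ge0,\tag{5b}$$
$$w_i+w_k=0\ \Rightarrow\ w_1\equiv w_2\equiv w_3\pmod 2.\tag{5c}$$
With $x'_i=x_i+n_i$, Eq. (5a) can also be written as $|x'_i-x'_k|\le L_i+L_k$.

**Lemma.** *A frame contains a charge $y$ with $|q_i-y|=x_i$ for all $i$ if and only if $x$ is admissible.*

*Proof.* In each triangle, $y$ coincides with exactly one doublet charge. If it coincides $n_i$ times with $q_i$, the triangles contribute $t-n_i$ to $x_i$. Let $y=1$ in $u_i$ legs of type $i$, let $y=2$ in $s_i$ of them, and let $y\ne0$ in $h$ blanks. Then $u_i+s_i\le L_i$, and
$$w_i=U-2u_i-s_i,\qquad U=h+\sum_j(u_j+s_j).$$
This gives Eq. (5a). It also gives $w_i+w_k=s_i+s_k+2(u_l+s_l+h)$, which implies Eqs. (5b) and (5c).

Conversely, assume Eqs. (5), and label the doublets such that $w_3$ is largest. Set $u_3=s_3=0$. For $i=1,2$, define $u_i$ and $s_i\in\{0,1\}$ by $2u_i+s_i=w_3-w_i$. By Eq. (5a), $u_i+s_i\le L_i$. We still need $U=w_3$, which means $h=(w_1+w_2-s_1-s_2)/2$. This is an integer. By Eq. (5b), it can be negative only if $w_1+w_2=0$ and $s_1=s_2=1$, which Eq. (5c) forbids. ∎

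**Theorem 1.** *A $3\times n$ matrix has the form $|q_i-y_j|$ in some product of cyclic groups if and only if there is a frame with $t\le3$ for which all its columns are admissible. In particular, a power of $Z_3$ always suffices.*

*Proof.* Sufficiency is the Lemma. For necessity, note that distances add over the factors, and that a product of frames is a frame. We may therefore consider one factor $Z_N$, viewed as a circle. Let $d_{ik}=|q_i-q_k|$ and $P=d_{12}+d_{13}+d_{23}$. We give a frame, depending only on the $q_i$, for which $x_i=|q_i-y|$ is admissible for every $y$.

If $N$ is even, every triple of points has even perimeter. If $N$ is odd, shortest paths are unique, and the three shortest paths joining a triple wind around the circle at most once. For even perimeter they do not wind, and the three points lie on one shortest path. For odd perimeter they cover the circle exactly once.

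Suppose that $P$ is even. Take $t=0$ and $L_i=(d_{ik}+d_{il}-d_{kl})/2$. Then Eqs. (5a) and (5b) are triangle inequalities. Moreover, $w_i+w_k$ has the parity of the perimeter of $(y,q_i,q_k)$, so Eq. (5c) holds for even $N$. For odd $N$, the equality $w_i+w_k=0$ puts $y$ on the shortest path from $q_i$ to $q_k$. All four points then lie on one shortest path, and all perimeters are again even.

Suppose that $P$ is odd. Take $t=1$ and $L_i=(d_{ik}+d_{il}-d_{kl}-1)/2\geq 0$. After relabeling, $y$ lies on the arc from $q_1$ to $q_2$, with
$$x_1+x_2=d_{12},\qquad x_3=x_1+d_{13}\le x_2+d_{23}.$$
The last inequality says $2x_1\le2L_2+1$, so $x_1\le L_2$. For $n=(1,0,0)$, we obtain
$$w=(x_1-L_1,\ L_1-x_1,\ x_1+L_1).$$
These numbers have equal parity, and their pair sums are $0$, $2x_1$, and $2L_1$. The largest is $w_3$, with $w_3-w_1=2L_1$ and $w_3-w_2=2x_1\le2L_2$. Thus Eqs. (5) hold.

Finally, suppose that the product frame has $t\ge4$. Any $y$ then coincides with the same $q_i$ in two triangles. These two contribute $0$ to $x_i$, and $2$ to $x_k$ and $x_l$. One leg of each type, with $y=q_i$, contributes the same. We can therefore replace $(t;L_i)$ by $(t-2;L_i+1)$ until $t\le3$. ∎

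The theorem also covers $U(1)$ factors, which act on finitely many fields like a large $Z_N$. For $n=6$, it decides the embedding problem for quarks, and for leptons with Dirac neutrinos, with all prefactors prescribed.

We now turn to the seesaw case. Here, the charges $r_j$ enter both $M_D$ and $M_R$, so one might expect further conditions. There are none. Let $K_R$ denote the largest entry of $C$.

**Theorem 2.** *A texture has a model with a given $\alpha$ if and only if there is a frame with $t\le3$ for which the columns of $A+\alpha$, and the columns of $B+\beta_0$ for some $\beta_0$, are admissible. In that case, there is a model with $\beta=\beta_0+K_R+3$ and at most $t+L_1+L_2+L_3+10$ cyclic factors. Every texture has a model, and*
$$\alpha_0\le\alpha_{\min}\le\alpha_0+1.\tag{6}$$

The test is finite. Only frames with $t+L_i+L_k\le2\alpha+S_{ik}$ can occur, and for large $\beta_0$ only Eq. (5a) restricts $B$.

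*Proof.* Necessity is Theorem 1, applied to the six charges $-p_j$ and $-r_j$. For sufficiency, we take the charges from the Lemma and delete the blanks. This gives the exponents $A_{ij}+\alpha-g_j$ and $B_{ij}+\beta_0-h_j$, with $g_j,h_j\ge0$. In every factor that we add, the doublets will have a common charge $q$, and $p_j=-q$ unless stated otherwise. The added factors must supply $g_j$ to column $j$ of $a$, and
$$\lambda_j=\beta-\beta_0+h_j\ge\rho+2,\qquad\rho\equiv K_R+1,$$
to column $j$ of $b$. They must also produce the correct $c$.

*(i) Contribution of the frame to $c$.* Any factor with $r_k=r_l$ contributes
$$c_{kk}=c_{ll}=c_{kl}=\sigma,\qquad c_{ik}=c_{il}=\sigma+Q,\qquad c_{ii}=\sigma+Q+Q'$$
for some integers $\sigma,Q,Q'$. We call $(Q,Q')$ its *step* for generation $i$.

In each $Z_3$, we may shift $(q,p,r)\to(q+s,p-s,r-s)$ without changing $a$ or $b$. If all $r_j$ are equal, the factor adds a constant to $c$. If $r_k=r_l\neq r_i$, the three shifts give $r_k=0$, $r_i=0$, or $r_i+r_k=0$. The corresponding steps are
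$$(1,0),\qquad(0,-1),\qquad(-1,1).\tag{7}$$
Since these add up to zero, we can cancel such factors in groups of three. This leaves $f_i\le2$ of them for generation $i$, with their shifts still free.

If all $r_j$ differ, we can choose which $r_i$ vanishes. The factor then adds one to every entry except $c_{ii}$ and $c_{kl}$. We take $i=1,2,3$ in turn for these factors, so that the entries of their total contribution $F$ differ by at most one. It remains to generate $R=C-F$ up to a constant. The entries of $R$ differ by at most $\rho$.

*(ii) The required steps.* For any integer $\mu$, set
$$Q_i=\mu-R_{kl},\qquad Q_i'=\mu-(R_{ik}+R_{il}-R_{ii}).\tag{8}$$
Then $Q_i+Q_k-R_{ik}$ and $Q_i+Q'_i-R_{ii}$ all equal $2\mu-R_{12}-R_{13}-R_{23}$. The total steps $(Q_i,Q_i')$ therefore generate $R$ up to a constant.

Consider the six integers subtracted from $\mu$ in Eq. (8). The difference of any two is a sum of at most two differences of entries of $R$, and is thus at most $2\rho$. Hence we can choose $\mu$ such that $|Q_i|,|Q_i'|\le\rho$ for all $i$.

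*(iii) Parities.* Fix $i$, and drop this index on $Q$, $Q'$, $\lambda$, and $f$. We use one step $(0,-1)$ if $Q\not\equiv\lambda+f$, and one step $(1,0)$ if $Q'\not\equiv\lambda+f$, modulo two. We take these steps from the $f$ free factors as far as possible, and from $e\le2$ new $Z_3$ factors otherwise. Any free factor left over gets the step $(-1,1)$. In a new $Z_3$, we set $q=-r_k$, so that it adds one to column $i$ of $b$ and nothing to the other columns.

Column $i$ of $b$ now lacks $m=\lambda-e$. Let $(\xi,\eta)$ be the part of $(Q,Q')$ that is still missing. By construction, $\xi\equiv\eta\equiv m$ modulo two. We also have $|\xi|,|\eta|\le m$:

- If $f=2$, then $e=0$, and $|\xi|,|\eta|\le\rho+2\le m$.
- If $f\le1$, we have used at most one step, or the pair $(1,0)$ and $(0,-1)$. Then $|\xi|,|\eta|\le\rho+1\le m+1$, and parity gives the claim.

Now define
$$\delta=\frac{\xi-\eta}{2},\qquad\kappa_\pm=\frac{m-|\delta|}{2}\pm\frac{\xi+\eta}{4}.$$
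The $\kappa_\pm$ are integers by parity. They are non-negative because $|\delta|+|\xi+\eta|/2=\max(|\xi|,|\eta|)\le m$. They satisfy
$$\kappa_++\kappa_-+|\delta|=m,\qquad(\xi,\eta)=(\kappa_++\delta,\ \kappa_+-\delta)-(\kappa_-,\kappa_-).$$

*(iv) The last four factors.* We add one $Z_N$ for each generation $i$:

- If $\delta>0$, take $N=4\kappa_++2\delta$, $r_i=\kappa_++\delta$, and $r_k=r_l=q=0$. It contributes $(c_{kl},c_{ik},c_{ii})=(0,\ \kappa_++\delta,\ 2\kappa_+)$.
- If $\delta\le0$, take $N=4\kappa_++2|\delta|+1$. Choose $q$ with $2q=|\delta|$ modulo $N$, and set $r_i=q+\kappa_+$ and $r_k=r_l=-q$. It contributes $(c_{kl},c_{ik},c_{ii})=(|\delta|,\ \kappa_+,\ |\delta|+2\kappa_+)$.

In both cases, the step is $(\kappa_++\delta,\kappa_+-\delta)$, and only column $i$ of $b$ increases, by $\kappa_++|\delta|$.

Finally, let $v=\max_j\kappa_{-,j}$. We add one $Z_N$ with $N\ge4v$ and $N\ge2\max_jg_j$, and with the charges
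$$q=-v,\qquad r_j=v-\kappa_{-,j},\qquad p_j=v+g_j.$$
It adds $g_j$ to column $j$ of $a$, $\kappa_{-,j}$ to column $j$ of $b$, and $2v-\kappa_{-,i}-\kappa_{-,j}$ to $c_{ij}$. The last contribution supplies the missing steps $-(\kappa_-,\kappa_-)$ for all three generations. Now Eq. (3) holds, and we have added at most $6+3+1=10$ factors.

*(v) Proof of Eq. (6).* The $D_{ik}$ are the distances between the rows of $(A\,|\,B)$ in the maximum norm, so they obey the triangle inequalities. Set $d_{ik}=D_{ik}$ if their sum is even, and $d_{ik}=D_{ik}+1$ otherwise. Then $d_{ik}=L_i+L_k$ with integers $L_i\ge0$. For $t=0$, all six columns satisfy Eq. (5a). The columns of $A+\alpha_0+1$ have $x_i+x_k\ge D_{ik}+2>d_{ik}$, so they satisfy Eqs. (5b) and (5c) as well. The same is true for $B+\beta_0$ with large $\beta_0$. The lower bound is Eq. (4). ∎

Let us now apply this test to whole classes of textures.

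**Theorem 3.** *Let $K\ge2$, and suppose that the entries within each column of $A$ and of $B$ differ by at most $K$. Then the texture has a model with*
$$\alpha=\lfloor K/2\rfloor+1,\qquad\beta=\alpha+K_R+4,\tag{9}$$
*and at most $3\lfloor K/2\rfloor+12$ cyclic factors. For every $K\geq2$, some texture in this class has no model with smaller $\alpha$.*

*Proof.* For existence, we may assume that $K=2J+1$ is odd. Write a column as $x_i=z_i+J+1$, where the $z_i\ge0$ differ by at most $K$.

We first show that, for the frame $(1;J+1,J,J)$, every such column except $z=(1,0,0)$ is admissible. With $z'=z+n$, we have $w=(z_1'-1,z_2',z_3')$. Equation (5a) requires
$$|z_1'-z_2'|\le K,\qquad|z_1'-z_3'|\le K,\qquad|z_2'-z_3'|\le K-1.$$
By symmetry, let $z_2\le z_3$. There are three cases.

1. If $z_3-z_2$ is odd, take $n=(0,1,0)$. Then $z_2<z_2'\le z_3$, so Eq. (5a) holds. Also $w_1\ge-1$, while $w_2,w_3\ge1$ have equal parity. A pair sum can therefore vanish only if all $w_i$ are odd.
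2. If $z_3-z_2$ is even and $z_1\ge z_2+3$, take $n=(0,1,0)$. Then $z_2<z_2'<z_1$ and $|z_2'-z_3'|\le K-2$, so Eq. (5a) holds. All pair sums are positive.
3. If $z_3-z_2$ is even and $z_1\le z_2+2$, take $n=(1,0,0)$. Then $z_1'\le z_2+3\le z_2+K$ and $z_3-z_2\le K-1$, so Eq. (5a) holds. Here $w=z$, and Eq. (5c) fails only for $z=(1,0,0)$.

If one of the three unit vectors is not a column of $A$, we label the doublets such that it is $(1,0,0)$, and we use this frame.

Otherwise, the columns of $A$ are exactly the three unit vectors, and we use the frame $(0;J+1,J+1,J)$. There, Eq. (5a) always holds, and $w=(z_1,z_2,z_3+1)$. A column fails only if $z_1=z_2=0$ and $z_3$ is even, so the unit vectors are admissible.

In both frames, the columns of $B+\beta_0$ are admissible for $\beta_0=J+2$, since then all $z_i\ge1$. Both frames have $3J+2$ triangles and legs. Theorem 2 now gives Eq. (9) and the number of factors.

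To see that $\alpha$ is optimal, let $A$ have the columns $(0,0,0)$, $(0,0,0)$, $(0,0,1)$, and let $B$ have the columns $(K,0,0)$, $(0,K,0)$, $(0,0,0)$. Then $\alpha_0=\lceil K/2\rceil$, which settles odd $K$. For $K=2J$, suppose that $\alpha=J$ were possible. Any frame passing the test would have $t+L_i+L_k=2J$ for all pairs. The column $(J,J,J)$ then has $w_1+w_2+w_3=-t/2$, so Eq. (5b) forces $t=0$ and $L_i=J$. But now the column $(J,J,J+1)$ has $w=(0,0,1)$, which violates Eq. (5c). ∎

The last example shows that both values in Eq. (6) occur.

For the textures of Refs. [2,3], we assign the exponent three to each zero, so that $K=K_R=3$. **All 1981 textures therefore have a model with $\alpha=2$**, with $\beta=9$ and at most 15 flavons. Theorem 3 restricts only the differences within a column, so the electron column may also be kept at its physical order $\epsilon^4$.

The value $\alpha=2$ is optimal for this list. The member displayed in Ref. [3] has $A_{13}=A_{33}=0$, $B_{32}=0$, and $B_{12}\ge3$. Equation (4) then gives $\alpha\ge2$ for any Abelian symmetry, however its zeros are filled. Table 1 shows a model that attains this bound. It uses the frame $(0;2,1,1)$ and $\mu=4$ in Eq. (8). Here the margin $\lambda_j\ge\rho+2$ is not needed, and the $g_j$ fit into the $Z_6$ factors.

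$$M_\ell\sim\epsilon^2\begin{pmatrix}\epsilon^4&\epsilon^2&1\\ \epsilon^4&\epsilon^2&\epsilon\\ \epsilon^4&\epsilon^2&1\end{pmatrix},\qquad M_D\sim\epsilon^3\begin{pmatrix}\epsilon&\epsilon^3&\epsilon^3\\ \epsilon&1&\epsilon\\ \epsilon&1&\epsilon^3\end{pmatrix},\qquad M_R\sim\epsilon^4\begin{pmatrix}\epsilon&\epsilon&\epsilon^3\\ \epsilon&1&\epsilon^3\\ \epsilon^3&\epsilon^3&1\end{pmatrix}$$

| | $j=1$ | $j=2$ | $j=3$ |
|---|---|---|---|
| $\ell_j$ | (1,1,1,1,0; 0,0; 0) | (0,0,2,1,0; 0,0; 0) | (0,0,1,2,0; 0,0; 0) |
| $e^c_j$ | (1,0,2,2,0; 2,2; 0) | (1,0,2,2,0; 2,0; 0) | (2,0,2,0,0; 0,0; 0) |
| $\nu^c_j$ | (1,0,2,2,0; 2,0; 0) | (0,0,1,1,0; 0,2; 0) | (1,0,1,2,1; 0,0; 2) |

**Table 1.** The texture displayed in Ref. [3], with all powers of $\epsilon$ made explicit, and charges under $Z_3^5\times Z_6^2\times Z_4$ that generate it with the smallest possible $\alpha$.

In the enlarged list of Ref. [4], a zero in $M_\ell$ means an exponent of at least five, so $K=5$ and $K_R=3$. **All 43278 textures therefore have a model with $\alpha=3$**, which matches the observed tau Yukawa coupling, with $\beta=10$ and at most 18 flavons.

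A rough counting argument in Ref. [4] suggested that $Z_2\times Z_3\times Z_4\times Z_5$ should be enough for an arbitrary texture with such entries. It is not. If $A$ contains the columns $(0,0,0)$ and $(5,0,0)$, Eq. (4) requires an exponent of at least eight, whereas $|x|\le6$ in that group.

Note that an Abelian symmetry leaves the order one coefficients free. Our results therefore do not depend on the small $\theta_{13}$ or the real couplings assumed in the old lists. They apply equally to textures fitted to present data. The price of this generality is size. Our groups depend on the texture and are much larger than those in the scans. In addition, the guaranteed value $\beta=9$ corresponds to heavy neutrino masses of roughly $(174\,\mathrm{GeV})^2\epsilon^{18}/(0.05\,\mathrm{eV})\sim10^2\,\mathrm{GeV}$, although individual textures can do much better, as Table 1 shows. We have not minimized $\beta$, $\gamma$, or the group order. As in Refs. [3,4], we have not imposed anomaly cancellation.

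In summary, we have replaced the search for $Z_N$ product embeddings by an exact criterion and an explicit construction. Every seesaw texture has a model, and $M_R$ places no restriction on the tau Yukawa coupling. The smallest suppression of that coupling is $\epsilon^{\alpha_0}$ or $\epsilon^{\alpha_0+1}$, and a finite test decides which. For the textures of extended quark-lepton complementarity, the fraction with a known model rises from about 60% to 100%, at the optimal suppression $\epsilon^2$.

**References**

[1] C. D. Froggatt and H. B. Nielsen, *Nucl. Phys.* **B147**, 277 (1979).

[2] F. Plentinger, G. Seidl, and W. Winter, arXiv:0707.2379.

[3] W. Winter, arXiv:0710.5660.

[4] F. Plentinger, G. Seidl, and W. Winter, arXiv:0802.1718.

[5] C. Cornella, D. Curtin, G. Krnjaic, and M. Mellors, arXiv:2501.00629.

[6] S. Aşmanoğlu and C. D. Carone, arXiv:2611.24537.

[7] M. S. Berger and K. Siyeon, hep-ph/0005249.

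[8] W. Grimus, A. S. Joshipura, L. Lavoura, and M. Tanimoto, hep-ph/0405016.

[9] P. Asadi, A. Bhattacharya, K. Fraser, S. Homiller, and A. Parikh, arXiv:2308.01340.

[10] M. Deza and M. Laurent, *Geometry of Cuts and Metrics*, Springer (1997).

[11] X. Fu and L. A. Goddyn, *Eur. J. Combin.* **20**, 61 (1999).

[12] H.-J. Bandelt and A. W. M. Dress, *Adv. Math.* **92**, 47 (1992).
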